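\documentclass[1p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Wloc}{W^s_{\mathrm{loc}}}
\newcommand{\cover}[1]{\stackrel{#1}{\Longrightarrow}}

\begin{document}

\title{Blenders from covering relations and cone conditions:\\ a short proof without degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski gave a criterion for a hyperbolic set to be a blender, in terms of covering relations and cone conditions between finitely many boxes. We give a short proof of their theorem in every dimension. Its topological part is a single application of Brouwer's fixed point theorem to an explicit map of a cylinder. We also spell out two regularity conventions on which the original argument relies, and show by example that the statement is false without them.
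\end{abstract}

\maketitle

\section{Introduction}

Blenders go back to Bonatti and D\'iaz~\cite{BD96}, who used them to build robustly transitive diffeomorphisms that are not hyperbolic. Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski~\cite{CKOZ} found a criterion for their existence that a computer can check. The purpose of this paper is to prove that criterion by simpler means. We use the same notion of a blender as they do.

\begin{definition}[$k$-blender \cite{BD12,CKOZ}]
\label{def:blender}
Let $\Lambda$ be a transitive hyperbolic set of a diffeomorphism $f$ of $\R^n$, with stable bundle of dimension $d_s$, and let $k>d_s$. Then $\Lambda$ is a \emph{$k$-blender} if one can find a $C^1$-neighbourhood $\mathcal U$ of $f$ and a non-empty $C^1$-open set $\mathcal S$ of embedded $(n-k)$-disks such that
\[
  S\cap\Wloc(\Lambda_g)\neq\emptyset \qquad\text{for all } g\in\mathcal U \text{ and } S\in\mathcal S .
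\]
Here $\Lambda_g$ is the continuation of $\Lambda$.
\end{definition}

The criterion is phrased in terms of \emph{h-sets}. These are boxes with a chart, a cone, $d_x$ exit directions and $d_y=n-d_x$ entry directions. A \emph{covering relation} $N\cover{f}N'$ says that $f$ stretches $N$ across $N'$ in the exit directions. A \emph{horizontal disk} is a graph over the exit directions whose chords lie in the cone, and \emph{cone conditions} say that $f$ keeps such chords in the cones. Section~\ref{sec:prel} has the definitions.

The blender property concerns $C^1$ disks and $C^1$-perturbations, and it is derived in~\cite{CKOZ} under two conventions:
\begin{itemize}
\item[(C1)] the charts of the h-sets are $C^1$ diffeomorphisms;
\item[(C2)] the cone conditions persist under $C^1$-small perturbations of $f$.
\end{itemize}
The first is implicit there in the choice of the $C^1$ horizontal disks as the set $\mathcal S$, and the second is asserted in the introduction. Neither follows from the definitions as printed, and if these are taken literally then the criterion is false; see the Appendix. We therefore display the conventions in the statement, and separate the part that does not need them.

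\begin{theorem}[{\cite[Theorem~2]{CKOZ}}]
\label{th:main}
Let $f$ be a diffeomorphism of $\R^n$, $n\ge3$, whose maximal invariant set $\Lambda$ in $U\subset\R^n$ is hyperbolic and transitive. Let $\{N_i\}_{i\in I}$, $I\ne\emptyset$, and $\{M_l\}_{l\in L}$ be finite families of h-sets contained in $U$, and suppose that
\begin{itemize}
\item[(B1)] each horizontal disk in each $M_l$ intersects some $N_i$ in a horizontal disk of $N_i$;
\item[(B2)] for each $N_i$ there is a member $N'$ of one of the two families such that $N_i\cover{f}N'$ and $f$ satisfies cone conditions from $N_i$ to $N'$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] every horizontal disk in any of these h-sets meets $\Wloc(\Lambda)$;
\item[(b)] if $d_y>d_s$ then, under the conventions (C1) and (C2), $\Lambda$ is a $d_y$-blender.
\end{itemize}
\end{theorem}

The written proof in~\cite{CKOZ} establishes (a), and (b) is then read off from it. Its main step, that the image of a horizontal disk contains a horizontal disk, is imported from Zgliczy\'nski~\cite[Theorem~7]{Z09}. That result rests in turn on the theory of covering relations developed with the local Brouwer degree in~\cite{ZG,WZ}. Two further lemmas, on sets called walls, complete the argument. Shorter arguments are available for the related criteria of Hammerlindl, McAlister and Tucker~\cite{HMT} and of Cantarino, Hammerlindl and Tucker~\cite{CHT}. There, however, the propagation of disks is the hypothesis, to be checked in each application.

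Our contribution is a direct proof of the main step, Lemma~\ref{lem:key}, which takes a few lines and uses no degree. We treat the homotopy parameter of the covering relation as one more unknown in a fixed point problem. The exit and entry conditions say that two closed sets are disjoint, and a function separating these sets supplies the extra equation. The same lemma also produces the open set $\mathcal S$.

The remaining ideas are borrowed. Using a Urysohn function in place of homotopy invariance is the device behind Granas's topological transversality~\cite{GD}. It also underlies the proof of Browder's theorem by Solan and Solan~\cite{SS}; the version in Amster~\cite[Remark~2.1]{Amster} is the closest to ours. The use of cones to obtain a Lipschitz graph is as in~\cite{Z09}. Instead of walls we use the nested intersection argument of Bonatti and D\'iaz~\cite{BD96}, in the form given in~\cite[Proposition~2.5]{HMT}; see also~\cite{BBD}.

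Section~\ref{sec:prel} collects the definitions and the one standard fact about hyperbolic sets that we need. Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:conclusions} some closing comments. The Appendix, on which the proof does not depend, gives the counterexamples.

\section{Background, notation and preliminaries}
\label{sec:prel}

\subsection{Hyperbolic sets}

We write $\Inv(g,U)=\bigcap_{k\in\mathbb Z}g^k(U)$. As usual, the hyperbolic set $\Lambda=\Inv(f,U)$ is compact, and the set $U$ in which local stable manifolds are taken is a neighbourhood of it. The \emph{local stable manifold} $\Wloc(\Lambda_g)$ consists of the points $z$ such that $g^k(z)\in U$ for all $k\ge0$ and $\|g^k(z)-g^k(p)\|\to0$ as $k\to\infty$ for some $p\in\Lambda_g$.

The following classical facts about locally maximal hyperbolic sets are also used in~\cite{CKOZ}; see \cite{HPPS} and \cite[Chapter~8]{Shub}.

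\begin{theorem}[Continuation and asymptotic phase]
\label{th:hyp}
There is an open set $V\supset\Lambda$ such that, for every $g$ sufficiently $C^1$-close to $f$, the continuation of $\Lambda$ is $\Lambda_g=\Inv(g,V)$. Moreover, if $\mathrm{dist}(g^k(z),\Lambda_g)\to0$, then $\|g^k(z)-g^k(p)\|\to0$ for some $p\in\Lambda_g$.
\end{theorem}

\subsection{Cone conditions, covering relations and horizontal disks}

Let $B_x\subset\R^{d_x}$ and $B_y\subset\R^{d_y}$ be the closed unit balls of two norms, both written $|\cdot|$, and put $R=B_x\times B_y\subset\R^n$.

\begin{definition}[h-set, horizontal disk]
An \emph{h-set} is a set $N=\gamma_N^{-1}(R)$, where the \emph{chart} $\gamma_N$ is a homeomorphism of $\R^n$. It carries a cone
\[
  \mathcal C_N=\{(x,y) : \|y\|<\|x\|\},
\]
whose two norms are arbitrary and may depend on $N$. A set $D\subset N$ is \emph{aligned in $N$} if $\gamma_N(z)-\gamma_N(z')\in\mathcal C_N$ for all distinct $z,z'\in D$. It is a \emph{horizontal disk in $N$} if, in addition, $\gamma_N(D)$ is the graph of a continuous map $h:B_x\to B_y$.
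\end{definition}

For two h-sets $N,N'$ we write $f_{N'N}=\gamma_{N'}\circ f\circ\gamma_N^{-1}$.

\begin{definition}[Covering relation \cite{ZG}]
\label{def:cover}
We write $N\cover{f}N'$ if there is a homotopy $\varsigma_t:R\to\R^n$, $t\in[0,1]$, from $\varsigma_0=f_{N'N}$ to $\varsigma_1(x,y)=(Ax,0)$, where $A$ is linear and $|Ax|>1$ on $\partial B_x$, such that for all $t$
\begin{equation}
\label{eq:cover}
  \varsigma_t(\partial B_x\times B_y)\cap R=\emptyset,\qquad
  \varsigma_t(R)\cap(B_x\times\partial B_y)=\emptyset .
\end{equation}
\end{definition}

\begin{definition}[Cone conditions]
\label{def:cone}
The map $f$ satisfies \emph{cone conditions from $N$ to $N'$} if
\[
  p-q\in\mathcal C_N \quad\text{implies}\quad f_{N'N}(p)-f_{N'N}(q)\in\mathcal C_{N'}
\]
whenever $p$, $q$ and their images under $f_{N'N}$ lie in $R$.
\end{definition}

In~\cite{CKOZ} this implication is required for all $p\in\R^n$. The weaker form above is enough for us, both for $f$ and for the perturbations in (C2).

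\begin{remark}
Convention (C2) holds when the interval test of~\cite[Section~5.2.2]{CKOZ} succeeds with strict inclusions. Indeed, suppose that $Df_{N'N}(R)$ lies in a compact convex set $\mathcal D$ of matrices, each of which maps $\overline{\mathcal C_N}\setminus\{0\}$ into $\mathcal C_{N'}$. By compactness, all matrices near $\mathcal D$ do the same. For $g$ close to $f$ we have $g_{N'N}(p)-g_{N'N}(q)=E(p-q)$, where $E$, the mean of $Dg_{N'N}$ over the segment from $q$ to $p$, is near $\mathcal D$.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We first restrict the notion of covering to a single disk.

\begin{definition}[Crossing]
A map $S:B_x\to\R^n$ \emph{crosses} the h-set $N$ if there is a homotopy $H_t:B_x\to\R^n$ from $H_0=\gamma_N\circ S$ to $H_1(x)=(Ax,0)$, with $A$ as in Definition~\ref{def:cover}, such that for all $t$
\begin{equation}
\label{eq:cross}
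  H_t(\partial B_x)\cap R=\emptyset,\qquad H_t(B_x)\cap(B_x\times\partial B_y)=\emptyset .
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:key}
If $S$ crosses $N$ and the set $D=S(B_x)\cap N$ is aligned in $N$, then $D$ is a horizontal disk in $N$.
\end{lemma}

\begin{proof}
Fix $u\in B_x$. We show that $\gamma_N(D)$ has a point in $\{u\}\times B_y$. Since $|Ax|>|x|$ for $x\ne0$, the map $A$ is invertible and $|A^{-1}u|<1$. Write $H_t(x)=(X(t,x),Y(t,x))$. In the cylinder $Z=[0,1]\times B_x$, the closed sets
\[
  P=\{X=u \text{ and } |Y|\le1\},\qquad Q=\{|x|=1 \text{ or } |Y|\ge1\}
\]
are disjoint by~\eqref{eq:cross}. Choose a continuous $\tau:Z\to[0,1]$ equal to $0$ on $P$ and to $1$ on $Q$, and let $r(w)=w/\max\{1,|w|\}$ be the radial retraction onto $B_x$. By Brouwer's theorem, the map
\[
  Z\to Z,\qquad (t,x)\mapsto\Bigl(\tau(t,x),\ r\bigl(x-A^{-1}(X(t,x)-u)\bigr)\Bigr)
\]
has a fixed point $(t,x)$.

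If this point were in $Q$, then $t=1$, so $X=Ax$ and $Y=0$. This would give $x=r(A^{-1}u)=A^{-1}u$, so neither $|x|=1$ nor $|Y|\ge1$, a contradiction. Hence $|x|<1$ and $|Y|<1$. As $|r(w)|<1$ forces $r(w)=w$, the fixed point equation gives $X=u$. Thus $(t,x)\in P$, so $t=0$ and $\gamma_N(S(x))\in\{u\}\times B_y$.

Because $D$ is aligned, this is the only point $(u,h(u))$ of $\gamma_N(D)$ over $u$, and $\|h(u)-h(u')\|\le\|u-u'\|$. So $\gamma_N(D)$ is the graph of a continuous map $h:B_x\to B_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $K\subset U$ be the union of the h-sets; it is compact.

\medskip\noindent
\emph{Step 1: for $g$ close to $f$, the coverings in (B2) hold and $\Inv(g,K)\subset\Lambda_g$.}
The conditions~\eqref{eq:cover} express the disjointness of compact sets, so they also hold for the homotopy $\varsigma_t+(1-t)(g_{N'N}-f_{N'N})$. For the inclusion, Theorem~\ref{th:hyp} shows that it suffices to have $\Inv(g,K)\subset V$. If this failed for a sequence $g_m\to f$, then a subsequence of the offending orbits would converge pointwise to a full $f$-orbit in $K$ through a point outside $V$. This contradicts $\Inv(f,K)\subset\Lambda\subset V$.

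\medskip
In Steps 2 and 3, $g$ is any diffeomorphism as in Step~1 that satisfies the cone conditions in (B2). Horizontal disks are taken in the h-sets of either family.

\medskip\noindent
\emph{Step 2: the image under $g$ of a horizontal disk $D$ contains a horizontal disk.}
By (B1) we may pass to a subdisk and assume that $D$ is a horizontal disk in some $N=N_i$, parametrised by $S(x)=\gamma_N^{-1}(x,h(x))$. Take $N'$ from (B2), and let $\varsigma_t$ be the homotopy for $N\cover{g}N'$. Then $H_t(x)=\varsigma_t(x,h(x))$ shows that $g\circ S$ crosses $N'$. The cone conditions show that $g(D)\cap N'$ is aligned in $N'$. By Lemma~\ref{lem:key}, it is a horizontal disk.

\medskip\noindent
\emph{Step 3: every horizontal disk $D_0$ meets $\Wloc(\Lambda_g)$.}
Step~2 gives horizontal disks $D_{k+1}\subset g(D_k)$ for $k\ge0$. The non-empty compact sets $g^{-k}(D_k)$ decrease, so they have a common point $z\in D_0$. The forward orbit of $z$ stays in $K\subset U$, and hence accumulates only on $\Inv(g,K)\subset\Lambda_g$. By Theorem~\ref{th:hyp}, $z\in\Wloc(\Lambda_g)$.

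Taking $g=f$ proves (a). Under (C2), the conclusion holds for all $g$ in a $C^1$-neighbourhood $\mathcal U$ of $f$.

\medskip\noindent
\emph{Step 4: the open set of disks.}
Take any $N=N_i$ and a round closed disk $\mathbb D\supset B_x$ in $\R^{d_x}$. By (C1), $S_0(x)=\gamma_N^{-1}(2x,0)$ is a $C^1$ embedding of $\mathbb D$. Let $\mathcal S$ be a small $C^1$-open neighbourhood of $S_0$. For $S\in\mathcal S$ we can write $\gamma_N(S(x))=(2x,0)+e(x)$, where $e$ is $C^1$-small. The homotopy $H_t(x)=(2x,0)+(1-t)e(x)$ shows that $S|_{B_x}$ crosses $N$. Since $e$ has a small Lipschitz constant, $S(B_x)\cap N$ is aligned in $N$. By Lemma~\ref{lem:key} it is a horizontal disk, so by Step~3 it meets $\Wloc(\Lambda_g)$ for every $g\in\mathcal U$. The disks in $\mathcal S$ have dimension $d_x=n-d_y$, and $d_y>d_s$, which proves~(b).
\end{proof}

\section{Discussion and conclusions}
\label{sec:conclusions}

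The proof uses one fixed point, one nested intersection and the standard Theorem~\ref{th:hyp}. Transitivity and the inequality $d_y>d_s$ serve only to match Definition~\ref{def:blender}, and Step~4 needs only one of the charts to be smooth.

Brouwer's theorem cannot be removed from Lemma~\ref{lem:key}, because the lemma implies it. If $\rho:B_x\to\partial B_x$ were a retraction, then $x\mapsto\gamma_N^{-1}(2\rho(x),0)$ would cross $N$, by a straight-line homotopy to $(2x,0)$, without meeting $N$.

Finally, Step~2 can be repeated along any finite chain of coverings with cone conditions. This yields the propagation theorem that~\cite{CKOZ} quotes from~\cite{Z09}. The result on heterodimensional cycles in~\cite{CKOZ} uses covering relations through that theorem, so it does not require degree theory either.

\appendix
\section{Why conventions are needed}

We give two examples that satisfy (B1), (B2) and $d_y>d_s$ with the literal definitions of~\cite{CKOZ}, but in which the hyperbolic set is not a blender. In the first, the cone inequalities hold with a margin and the charts are only homeomorphisms. In the second, the charts are smooth and there is no margin.

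Both are in $\R^3$, with exit coordinate $x$, entry coordinates $(y,s)$ and $d_s=1$. In both, $\Wloc$ has empty interior, which rules out $k=3$. So we only have to exclude open sets $\mathcal S$ of curves.

The h-sets are coordinate boxes, a single $M$ and several $N_i$, all with the cone
\[
  \max\{|\Delta y|,|\Delta s|\}<|\Delta x|/100 .
\]
On each $N_i$ the map $f$ is affine and diagonal, and preserves this cone. The box $f(N_i)$ overhangs $M$ on both sides in $x$ and lies strictly within its range in $y$ and $s$, so $N_i\cover{f}M$. We give $M$ the affine chart that rescales it to $R=[-1,1]^3$. We give $N_i$ the chart $L_i^{-1}\circ\gamma_M\circ f$, where $L_i$ is the increasing diagonal affine map of $R$ onto $\gamma_M(f(N_i))$. This chart is affine on $N_i$, and $f_{MN_i}=L_i$ on all of $\R^3$. Hence (B2) holds even with the unrestricted cone conditions of~\cite{CKOZ}.

\begin{example}[Charts that are not smooth]
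Write $w=(x,s)$. Let $F$ be a planar horseshoe diffeomorphism on $T=[-1,1]^2$ such that $T\cap F^{-1}(T)$ consists of the two strips $T_\pm=\{w\in T: |x\mp\frac12|\le\frac14\}$, near which $F(w)=(4x\mp2,\frac s4\pm\frac12)$. Take a smooth function $\varphi$ with $|\varphi|\le\frac12$ and $\varphi=\mp\frac12$ on $T_\pm$, and put
\begin{gather*}
  f(w,y)=\bigl(F(w),\tfrac54y+\varphi(w)\bigr),\qquad U=T\times[-3,3],\\
  M=\{|x|\le\tfrac9{10},\ |y|\le1,\ |s|\le1\},\qquad
  N_\pm=T_\pm\times\{-\tfrac14\le\pm y\le1\}.
\end{gather*}
This is the usual affine blender. A horizontal disk in $M$ with $\pm y\ge0$ at $x=0$ intersects $N_\pm$ in a horizontal disk, which gives (B1).

The function $\psi=-\sum_{k\ge0}(\frac45)^{k+1}\varphi\circ F^k$ is continuous, and satisfies $|\psi|\le2$ and $\psi\circ F=\frac54\psi+\varphi$. Therefore the homeomorphism $\Theta(w,y)=(w,y-\psi(w))$ conjugates $f$ to $f_0(w,y)=(F(w),\frac54y)$. It carries (B1) and (B2) over to $f_0$, with h-sets $\Theta(M),\Theta(N_\pm)\subset\Theta(U)$.

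The maximal invariant set of $f_0$ in $\Theta(U)$ is the transitive hyperbolic set $\Inv(F,T)\times\{0\}$. Its local stable manifold lies in $\{y=0\}$, with $x$ confined to a Cantor set. Any curve can be approximated by one that meets $\{y=0\}$ in finitely many points, and a small translation in $x$ moves these points off the Cantor set. So this hyperbolic set is not a blender.
\end{example}

The second example uses a theorem of Moreira~\cite[Theorem~1]{Moreira}: any two regular Cantor sets in $\R$ can be made disjoint by arbitrarily $C^1$-small perturbations of the expanding maps that define them.

\begin{example}[Cone conditions that do not persist]
Use coordinates $(a,b,s)$ with $x=(a+b)/2$ and $y=a-b$, and let $U=[-9,9]^2\times[-1,1]$. Let $f$ be a horseshoe diffeomorphism such that $U\cap f^{-1}(U)$ consists of the boxes
\[
  U_{jk}=\{|a-j|\le\tfrac9{20},\ |b-k|\le\tfrac9{20},\ |s|\le1\},\qquad j,k\in\{-8,\dots,8\},
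\]
near which
\[
  f(a,b,s)=\bigl(20(a-j),\ 20(b-k),\ s/1000+s_{jk}\bigr).
\]
Here the $289$ numbers $s_{jk}\in(-\frac12,\frac12)$ are at least $1/300$ apart. Then $\Lambda=\Inv(f,U)$ is hyperbolic and transitive, and $\Wloc(\Lambda)=C\times C\times[-1,1]$, where $C$ is the regular Cantor set defined by the branches $a\mapsto20(a-j)$.

Let $M=\{|x|\le2,\ |y|\le12,\ |s|\le1\}\subset U$. For each integer $m$ with $|m|\le12$, put $j=\lceil m/2\rceil$, $k=j-m$ and
\[
  N_m=\{|x-\tfrac{j+k}2|\le\tfrac3{20},\ |y-m|\le\tfrac{11}{20},\ |s|\le1\}\subset U_{jk}.
\]
The image $f(N_m)$ has $x$-range $[-3,3]$ and $y$-range $[-11,11]$, as required for (B2). Given a horizontal disk in $M$, let $m$ be an integer nearest to its $y$-coordinate at $x=0$. Since $\frac{j+k}2\in\{0,\frac12\}$, the disk intersects $N_m$ in a horizontal disk. This gives (B1).

Any non-empty open set $\mathcal S$ contains a polynomial curve $S=(a,b,s)$ with $a$ and $b$ non-constant. After a small translation, $a(t)\notin C$ at the finitely many zeros of $a'b'$. Small arcs around these points then miss $C_1\times\R^2$ for all $C_1$ close to $C$. The rest of $S$ projects into finitely many graphs $b=\phi_i(a)$ of smooth diffeomorphisms of $\R$. By using short arcs we can arrange that $\sup|\phi_i'|\le2\inf|\phi_i'|$, so that $\phi_i(C_1)$ is again a regular Cantor set.

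Disjointness of compact sets is an open condition, so we may apply Moreira's theorem to each $i$ in turn. We obtain $C_1$ and $C_2$, arbitrarily $C^1$-close to $C$, with $\phi_i(C_1)\cap C_2=\emptyset$ for all $i$. Near the boxes $U_{jk}$, replace the first two components of $f$ by the expanding maps that define $C_1$ and $C_2$. The resulting diffeomorphism $g$ is arbitrarily $C^1$-close to $f$, and $\Wloc(\Lambda_g)=C_1\times C_2\times[-1,1]$ misses $S$. So $\Lambda$ is not a blender.
\end{example}

\end{document}
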